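\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\HL}{\mathbb H}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\J}{\mathfrak J}
\newcommand{\MP}{\mathcal M_{\mathrm P}}
\newcommand{\ML}{\mathcal M_{\mathrm L}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Dlp}{\mathrm{Dlp}}
\newcommand{\Dlcop}{\mathrm{Dlcop}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cech}{\check C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
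\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Bez}{Bez}
\renewcommand{\labelenumi}{{\rm(\arabic{enumi})}}

\title{Criteria for triviality and nilpotence of string operations on rational Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several sufficient conditions are known for the loop product or the loop coproduct of a rational Gorenstein space to vanish. We give conditions which are necessary and sufficient. For a pure Sullivan algebra, the critical locus of a single polynomial decides whether each operation has a non-nilpotent element. For a Sullivan algebra with one odd generator, we decide whether each operation is trivial; the obstruction for the loop product is a Bezoutian. As an application, the loop product for a linear action of a $3$-torus on a sphere, with pairwise non-proportional weights, vanishes exactly when the weights form a free arrangement.
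\end{abstract}

\section{Introduction}

The loop product of Chas and Sullivan \cite{CS} and the loop coproduct were carried over from closed manifolds to simply-connected Gorenstein spaces by F\'elix and Thomas \cite{FT}. This class contains Borel constructions and, rationally, all spaces with finite dimensional homotopy.

On a closed manifold it is known when the two operations vanish: the product has a unit, and the coproduct is governed by the Euler characteristic \cite{Tam}. On a Gorenstein space either operation can vanish. For example, the rational loop product of the classifying space of a nontrivial compact connected Lie group is trivial \cite[Theorem 14]{FT}; see \cite{KM} for other fields. Wakatsuki, extending results of Naito \cite{Nai}, proved the following theorem. A Sullivan algebra is \emph{semi-pure} if its even generators generate a differential ideal.

\begin{thm}[{\cite[Theorem 1.7]{Wak}}]\label{thm:W}
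Let $(\wedge V,d)$ be a Sullivan algebra with $\dim V<\infty$ and $V^1=0$.
\begin{enumerate}
\item If it is semi-pure and is a relative Sullivan algebra over $(\wedge y,0)$ with $|y|$ odd, then the dual loop coproduct $\Dlcop$ is trivial.
\item If it is semi-pure and is obtained from a Sullivan subalgebra by adjoining one even generator, then the dual loop product $\Dlp$ is trivial.
\item If $\dim V^{\rm even}<\dim V^{\rm odd}$, then $\Dlcop$ is trivial.
\end{enumerate}
\end{thm}

In the opposite direction, Naito \cite{Nai} computed an example, a Borel construction $ES^1\times_{S^1}\mathbb CP^2$, on which both operations are nontrivial. We show that what separates the two behaviours is the singularity defined by the Sullivan model.

Throughout, $\K$ is a field of characteristic zero, and Sullivan algebras are minimal with $\dim V<\infty$ and $V^1=0$. We write $x_1,\dots,x_p$ for the even generators and $y_1,\dots,y_q$ for the odd ones. Put $P=\K[x_1,\dots,x_p]$, $\m=(x_1,\dots,x_p)$ and $\partial_i=\partial/\partial x_i$.

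\begin{defn}
The algebra $(\wedge V,d)$ is \emph{pure} if $dx_i=0$ and $dy_j=f_j\in P$ for all $i,j$. By minimality $f_j\in\m^2$. Its \emph{potential} is
\[
W=t_1f_1+\dots+t_qf_q\in P[t]=P[t_1,\dots,t_q].
\]
The \emph{critical locus} $\Crit(W)\subset\overline\K^{p}\times\overline\K^{q}$ is the zero set of the ideal
\[
\J=(f_1,\dots,f_q,\partial_1W,\dots,\partial_pW).
\]
\end{defn}

Spaces with complete intersection cohomology and Borel constructions of homogeneous spaces have pure models. Note that $\Crit(W)$ always contains the subspace $\{x=0\}$. Our first theorem treats the two operations symmetrically.

\begin{thm}\label{thm:nil}
Let $(\wedge V,d)$ be pure.
\begin{enumerate}
\item The loop product has a non-nilpotent homogeneous element if and only if $\{x=0\}$ is an irreducible component of $\Crit(W)$.
\item The dual loop coproduct has a non-nilpotent homogeneous element if and only if some irreducible component of $\Crit(W)$ lies in $\{t=0\}$.
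\end{enumerate}
\end{thm}

When $q=1$, we can decide triviality itself.

\begin{defn}
For a homogeneous $f\in\m^2$, let $g_i=\partial_if$ and $\Jac(f)=P/(g_1,\dots,g_p)$. In $P\otimes P=\K[x',x'']$, choose homogeneous $g_{ik}$ with
\[
g_i(x'')-g_i(x')=\sum_kg_{ik}\,(x''_k-x'_k).
\]
The \emph{Bezoutian} of $f$ is $\Bez(f)=\det(g_{ik})\in\Jac(f)\otimes\Jac(f)$.
\end{defn}

\begin{thm}\label{thm:triv}
Assume $q=1$ and $p\geq1$, and put $f=dy_1$. If $f=0$, then both operations are trivial. If $f\neq0$, then $(\wedge V,d)$ is pure, $\Dlcop$ is nontrivial, and
\[
\Dlp=0\quad\Longleftrightarrow\quad\Bez(f)=0.
\]
\end{thm}

The case $f=0$ follows from Theorem~\ref{thm:W}; the new part is the case $f\neq 0$. Recall that a squarefree $f$ is a \emph{free divisor} if the derivations of $P$ preserving $(f)$ form a free $P$-module. A hyperplane arrangement is \emph{free} if its defining polynomial is a free divisor \cite{OT}.

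\begin{cor}\label{cor:free}
Let a torus $T$ of rank $p\geq3$ act on $\mathbb C^n$, $n\geq2$, with nonzero and pairwise non-proportional weights. Let $M=ET\times_TS^{2n-1}$. If the kernels of the weights form a free arrangement, then the loop product on $H_*(LM;\K)$ is trivial. For $p=3$ the converse holds.
\end{cor}

Three examples with $|x_i|=2$ show the possible behaviours.
\begin{itemize}
\item For $f=x_1x_2x_3$ the loop product is trivial, although this algebra does not satisfy the hypothesis of Theorem~\ref{thm:W}(2).
\item For $f=x_1x_2x_3(x_1+x_2+x_3)$ the loop product is nontrivial, but every homogeneous element is nilpotent.
\item For $f=x_1^3+x_2^3+x_3^3$ both operations have non-nilpotent elements.
\end{itemize}
The first and third spaces have the same Betti numbers and the same homotopy Lie algebra. So these invariants cannot decide triviality.

We do not obtain a criterion for all Gorenstein spaces. For $q\geq2$ our results need purity, and when all elements are nilpotent they do not decide whether the operation is zero.

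The proofs start from the description of the loop product as a cup product by Kuribayashi, Menichi and Naito \cite[Theorem 2.17]{KMN}, and from the explicit shriek map of \cite{Nai,Wak}. We combine these with Gorenstein duality, in the spirit of \cite{DGI}, to identify the loop product with the multiplication on a local cohomology module. Several algebraic ingredients are known. The $t_j$ are Gulliksen's operators \cite{Gul}, and $\Crit(W)$ underlies the scheme of singularities of \cite{AG}. For the Hochschild cohomology of complete intersections see \cite{BR}. For Bezoutians, the torsion of Jacobian rings and its relation to freeness, see \cite{Cox,Ser,vSW}.

\tableofcontents

\section{String topology}

Let $A=(\wedge V,d)$ and $A^e=A\otimes A$, and write $a'=a\otimes1$ and $a''=1\otimes a$. Let $\varepsilon\colon\MP\to A$ be a relative Sullivan model of the multiplication $\mu\colon A^e\to A$. Then $\ML=A\otimes_{A^e}\MP$ is a model of the free loop space. We denote graded duals by $(-)^\vee$ and put $\HL=H(\ML^\vee)$.

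Up to a shift, $\Ext_{A^e}(A,A^e)$ is isomorphic to $H^*(A)$ \cite[Theorem 12]{FT}. The \emph{shriek map} $\Delta_!\colon\MP\to A^e$ represents a generator of its lowest degree.

We recall the operations from \cite[Section 3]{Wak}. The map $\Dlp$ is induced by
\begin{equation}\label{eq:dlp}
\ML\xrightarrow{\kappa}\ML\otimes_A\ML\xleftarrow{\simeq}\MP\otimes_{A^e}(\ML\otimes\ML)\xrightarrow{\Delta_!\otimes\id}\ML\otimes\ML,
\end{equation}
where $\kappa$ models the composition of loops. Its dual is the loop product $\xi\bullet\eta$ on $\HL$.

For the coproduct, let $\MP^1$ and $\MP^2$ model the two halves of a loop. Both are copies of $\MP$, the second with the two factors of $A^e$ interchanged. Then $\Dlcop$ is induced by
\begin{equation}\label{eq:dlcop}
\begin{split}
\ML\otimes\ML\to\ML\otimes_A\ML&\xleftarrow{\simeq}\MP\otimes_{A^e}\MP^1\otimes_{A^e}\MP^2\\
&\xrightarrow{\Delta_!\otimes\id}\MP^1\otimes_{A^e}\MP^2\xrightarrow{\varepsilon\otimes\id}\ML.
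\end{split}
\end{equation}
We write $\alpha\star\beta=\Dlcop(\alpha\otimes\beta)$. Both products are associative up to sign \cite{Nai}, and we bracket powers from the right.

For an $A$-module $N$, regarded as a symmetric bimodule, put
\[
\HH^*(A,N)=\Ext_{A^e}(A,N)=H(\Hom_A(\ML,N)).
\]
We use the following standard facts.
\begin{itemize}
\item The algebra $R=\HH^*(A,A)$ is graded commutative. It acts on $H(\ML)=\Tor^{A^e}(A,A)$, and on $\HH^*(A,N)$ naturally in $N$.
\item Up to sign, the latter action is the cup product, which is defined by $\kappa$.
\item On $U=\HH^*(A,\K)=\Ext_A(\K,\K)$, the algebra $R$ acts through a homomorphism $\chi\colon R\to U$ with graded central image.
\end{itemize}

\section{Hochschild cohomology of a pure Sullivan algebra}

In this section and the next two, $A$ is pure. Choose homogeneous $f_{ji}\in P\otimes P$ with $f_j''-f_j'=\sum_if_{ji}(x_i''-x_i')$. Then $\mu(f_{ji})=\partial_if_j$. By \cite[Proposition 4.4]{Wak}, we may take
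\begin{gather*}
\MP=A^e\otimes\wedge(\bar x_1,\dots,\bar x_p)\otimes\K[\bar y_1,\dots,\bar y_q],\\
d\bar x_i=x_i''-x_i',\qquad d\bar y_j=y_j''-y_j'-\sum_if_{ji}\bar x_i.
\end{gather*}
In $\ML$ we then have $d\bar x_i=0$ and $d\bar y_j=-\sum_i(\partial_if_j)\bar x_i$.

Give $x_i,y_j,\bar x_i,\bar y_j$ the \emph{lower degrees} $0,1,1,2$. The differentials decrease lower degree by one. From now on modules are bigraded, and $\Hom$ is spanned by bihomogeneous maps. This does not change $\HL$, because $\ML$ has finite type.

The operator $\partial/\partial\bar y_j$ is an $A^e$-linear chain endomorphism of $\MP$. We denote its class in $R$ by $t_j$. This gives a ring homomorphism $P[t]\to R$.

\begin{lem}\label{lem:kos}
If $N$ is bounded in lower degree, then the complex $\OO(N)=\Hom_A(\ML,N)$ is isomorphic, over $P[t]$ and naturally in $N$, to
\[
N\otimes\wedge(\theta_1,\dots,\theta_p)\otimes\K[t],\qquad d\theta_i=\partial_iW.
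\]
In particular, $\OO(A)$ is the Koszul complex over $P[t]$ on the generators of $\J$. The algebra $R$ is a finitely generated $P[t]$-module, and the kernel of $P[t]\to R$ is $\J$.
\end{lem}

\begin{proof}
A bihomogeneous map to $N$ vanishes on all but finitely many monomials in $\bar x,\bar y$. Take $\theta_i$ dual to $\bar x_i$. The differential of $\ML$ is
\[
d_A-\sum_{i,j}(\partial_if_j)\,\bar x_i\,\partial/\partial\bar y_j.
\]
Dualizing turns multiplication by $\bar x_i$ into contraction of $\theta_i$, and $\partial/\partial\bar y_j$ into multiplication by $t_j$. This gives the formula, after adjusting signs of basis elements. Finally, the unit of $R$ generates the zeroth Koszul homology $P[t]/\J$.
\end{proof}

The next lemma uses the familiar Clifford algebra structure of $U$; compare \cite{Sjo}.

\begin{lem}\label{lem:cliff}
The algebra $U$ is a free $\K[t]$-module, and every even central element of $U\otimes_{\K[t]}\K(t)$ is nilpotent or invertible.
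\end{lem}

\begin{proof}
Since $f_j\in\m^2$, the differential of $\OO(\K)$ is zero. So $U=\wedge(\theta)\otimes\K[t]$ as a $\K[t]$-module.

In the resolution $\K\otimes_A\MP$ of $\K$ we have $d\bar x_i=x_i$ and $d\bar y_j=y_j-\sum_kf_{jk}(0,x)\bar x_k$. Write $f_{jk}(0,x)=\sum_ih_{jki}x_i$. Define odd $A$-linear derivations $D_k$ by
\[
D_k\bar x_i=\delta_{ki},\qquad D_k\bar y_j=\sum_ih_{jki}\bar x_i.
\]
They anticommute with $d$, commute with each $\partial/\partial\bar y_j$, and satisfy
\[
D_kD_l+D_lD_k=\sum_j(h_{jkl}+h_{jlk})\,\partial/\partial\bar y_j.
\]
An ordered monomial in the $D_k$ represents, up to sign, the same monomial in the $\theta_k$ plus shorter terms. Hence these monomials form a $\K[t]$-basis of $U$.

Thus $U\otimes\K(t)$ is the Clifford algebra of a symmetric bilinear form over $\K(t)$. It is the graded tensor product of a nondegenerate Clifford algebra and the exterior algebra on the radical. The first factor has graded center $\K(t)$. So an even central element lies in the second factor, and is a scalar plus a nilpotent element.
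\end{proof}

Let $R^{\rm ev}$ be the even part of $R$, a commutative Noetherian ring. The following lemma parallels the nilpotence of the kernel of the intersection morphism for manifolds \cite{FTV}.

\begin{lem}\label{lem:supp}
If a prime $\q$ of $R^{\rm ev}$ contains the image of $\m$, then $U_\q\neq0$.
\end{lem}

\begin{proof}
Put $N_i=A\otimes_P\Kos(x_1,\dots,x_i)$ and $H_i=\HH^*(A,N_i)$. These are finitely generated $R^{\rm ev}$-modules, and $(H_0)_\q=R_\q\neq0$. The long exact sequences give injections $H_{i-1}/x_iH_{i-1}\to H_i$. By Nakayama's lemma, $(H_i)_\q\neq0$ for all $i$.

The module $N_p$ is quasi-isomorphic to $A\otimes_P\K=\wedge(y_1,\dots,y_q)$, which has a finite filtration whose quotients are shifts of $\K$. So $U_\q=0$ would force $(H_p)_\q=0$.
\end{proof}

\section{Description of the loop product and coproduct}

Let
\[
\Cech=\Bigl(P\to\bigoplus_iP_{x_i}\to\dots\to P_{x_1\cdots x_p}\Bigr)
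\]
be the complex computing local cohomology at $\m$. Put $\Gamma A=A\otimes_P\Cech$. The projection $\Cech\to P$ gives $\gamma\colon\Gamma A\to A$, and hence an $R$-linear map
\[
\iota\colon\HH^*(A,\Gamma A)=H(\OO(A)\otimes_P\Cech)\longrightarrow R.
\]

\begin{prop}\label{prop:prod}
Up to a shift, $\HL\cong\HH^*(A,\Gamma A)$. After rescaling $\Delta_!$, we have
\[
\xi\bullet\eta=\pm\,\iota(\xi)\,\eta.
\]
A homogeneous $\xi$ is nilpotent if and only if $\iota(\xi)$ is nilpotent.
\end{prop}

\begin{proof}
The only homology of $\Cech$ is a shift of $E=P^\vee$. Since the Koszul complex $A$ is self-dual, $A^\vee=\Hom_P(A,E)$ is a shift of $A\otimes_PE$. So $A^\vee\simeq\Gamma A$ up to a shift. Together with $\ML^\vee=\Hom_A(\ML,A^\vee)$, this proves the first assertion.

As $A$ has finite type, adjunction gives
\begin{align*}
\Ext_{A^e}(A,A^e)&\cong H\bigl((\MP\otimes_{A^e}(A^\vee\otimes A^\vee))^\vee\bigr)\\
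&\cong\Ext_A(A^\vee\otimes^{\mathbb L}_AA^\vee,A^\vee).
\end{align*}
Let $\nu$ correspond to $\Delta_!$. Represent $\xi$ and $\eta$ by $A$-linear maps $\ML\to A^\vee$. The last two arrows of \eqref{eq:dlp} are natural in the $A^e$-module $\ML\otimes\ML$, so they commute with $\xi\otimes\eta$. Therefore $\xi\bullet\eta$ is, up to sign, the cup product of $\xi$ and $\eta$ with respect to $\nu$. This is the description in \cite[Theorem 2.17]{KMN}.

Now $\gamma\otimes\id\colon\Gamma A\otimes_A\Gamma A\to\Gamma A$ is a quasi-isomorphism. It identifies $\Ext_A(\Gamma A\otimes_A\Gamma A,\Gamma A)$ with $\Ext_A(A^\vee,A^\vee)=H^*(A)$, and it corresponds to $1$ under this identification. So $\gamma\otimes\id$ and $\nu$ both span the lowest degree of this space, and they are proportional. The cup product with respect to $\gamma\otimes\id$ is $\iota(\xi)\eta$.

Finally, $\xi^{n+1}=\pm\iota(\xi)^n\xi$ and $\iota(\xi^n)=\pm\iota(\xi)^n$, which proves the last assertion.
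\end{proof}

We call an element \emph{$\m$-torsion} if a power of $\m$ annihilates it.

\begin{lem}\label{lem:image}
Every element of the image of $\iota$ is $\m$-torsion. Conversely, if $s\in P[t]$ is $\m$-torsion modulo $\J$, then $s^p$ lies in the image of $\iota$.
\end{lem}

\begin{proof}
The first assertion holds because local cohomology is $\m$-torsion.

The cone of $\OO(A)\otimes_P\Cech\to\OO(A)$ has a filtration with $p$ quotients. Each is a sum of shifts of localizations of $\OO(A)$ at nonempty products of the $x_i$. After such a localization $s$ belongs to $\J$, so it annihilates the Koszul homology. Hence $s^p$ annihilates the homology of the cone. In particular $s^p\cdot1\in R$ maps to zero there.
\end{proof}

We turn to the coproduct. For a pure algebra, the shriek map of \cite{Nai} and \cite[Definition 5.1, Theorem 5.6]{Wak} vanishes on multiples of the $\bar y_j$. Up to sign, it sends $c\in\wedge(\bar x)$ to the coefficient of $\bar x_1\cdots\bar x_p$ in $c\prod_jd\bar y_j$.

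Let $\delta\colon\ML\to A$ be the $A$-linear map induced by $\mu\Delta_!$. It vanishes on all monomials in $\bar x,\bar y$ except the products of $p-q$ distinct $\bar x_i$. Its values on those products are, up to sign, the $q\times q$ minors of the Jacobian matrix $(\partial_if_j)$.

\begin{prop}\label{prop:coprod}
There is a $P$-linear automorphism $\alpha\mapsto\alpha^*$ of $H(\ML)$ such that
\[
\alpha\star\beta=\pm\,e(\alpha)\,\beta,
\]
where $e(\alpha)\in R$ is the class of the map $c\mapsto\delta(\alpha^*c)$.
\end{prop}

\begin{proof}
In \eqref{eq:dlcop}, lift $\alpha$ to a cocycle $\tilde\alpha\in\MP\otimes_{A^e}\MP^1$ and $\beta$ to a cocycle $\tilde\beta\in\MP\otimes_{A^e}\MP^2$. Then $\tilde\alpha\tilde\beta$ lifts the class of $\alpha\otimes\beta$ in $\ML\otimes_A\ML$.

Put $\alpha^*=(\id\otimes\varepsilon)\tilde\alpha\in\ML$. On cohomology, $\alpha\mapsto\alpha^*$ is a $P$-linear automorphism, since both maps from $\MP\otimes_{A^e}\MP^1$ are quasi-isomorphisms.

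The last two arrows of \eqref{eq:dlcop} act on different factors, so we may apply $\varepsilon$ to $\MP^1$ first. The result is $\pm(\varphi\otimes\id)\tilde\beta$, where $\varphi$ is the composite
\[
\MP\to\ML\xrightarrow{\delta(\alpha^*\cdot\,)}A.
\]
This is the action of $[\varphi]\in\Ext_{A^e}(A,A)$ on $\beta\in\Tor^{A^e}(A,A)$.
\end{proof}

\section{Proof of Theorem \ref{thm:nil}}

\begin{proof}[Proof of (1)]
Let $\p=\m P[t]$, a prime containing $\J$. The subspace $\{x=0\}$ is a component of $\Crit(W)$ if and only if $\p$ is minimal over $\J$.

Suppose that it is. Then the bihomogeneous ideal $\J:\m^N$ is not contained in $\p$ for large $N$. Choose a bihomogeneous element $s$ of it outside $\p$. By Lemma~\ref{lem:kos}, $s$ is not nilpotent in $R$. By Lemma~\ref{lem:image}, $s^p=\iota(\xi)$ for some homogeneous $\xi$. Proposition~\ref{prop:prod} shows that $\xi$ is not nilpotent.

Conversely, let $\xi$ be non-nilpotent and put $a=\iota(\xi)$. Then $a$ is non-nilpotent, hence even, and $\m^Na=0$ for some $N$. Choose a prime $\q$ of $R^{\rm ev}$ with $a\notin\q$. It contains the image of $\m$, so $U_\q\neq0$ by Lemma~\ref{lem:supp}. Hence $\chi(a)$ is not nilpotent. By Lemma~\ref{lem:cliff}, it is invertible in $U\otimes\K(t)=U_\p$.

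Let $\mathfrak n$ be any prime of $R^{\rm ev}$ over $\p$. The finitely generated module $U_{\mathfrak n}$ is nonzero by Lemma~\ref{lem:supp}, and $a$ acts invertibly on it. Nakayama's lemma gives $a\notin\mathfrak n$.

Since $R^{\rm ev}$ is finite over $P[t]$, these primes give all the maximal ideals of $R^{\rm ev}_\p$. So $a$ is a unit in $R^{\rm ev}_\p$. Now $\m^Na=0$ implies $\m^N\subset\J_\p$, and $\p$ is minimal over $\J$.
\end{proof}

\begin{proof}[Proof of (2)]
The fiber of $\Crit(W)$ over a common zero $x_0$ of the $f_j$ is the linear space
\[
\Bigl\{t:\sum_jt_j\,df_j(x_0)=0\Bigr\}.
\]
If it is zero, then $\Crit(W)$ lies in $\{t=0\}$ near $(x_0,0)$. Conversely, suppose that a component lies in $\{t=0\}$, and take a point $(x_0,0)$ of it on no other component. Then the fiber over $x_0$ is zero. So the condition in (2) says that some $q\times q$ minor of $(\partial_if_j)$ is not nilpotent modulo $(f_1,\dots,f_q)$.

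Suppose that $s$ is such a minor. Choose $\alpha$ so that $\alpha^*$ is a product of $p-q$ of the $\bar x_i$ with $\delta(\alpha^*)=\pm s$. Since $\delta$ vanishes on longer monomials, $e(\alpha)=\pm s$. Thus $\alpha^{\star(n+1)}=\pm s^n\alpha$. This is nonzero, because $\delta(s^n\alpha^*)=\pm s^{n+1}\neq0$ in $H^*(A)$.

Suppose now that all the minors are nilpotent modulo $(f_1,\dots,f_q)$, and let $\alpha$ be homogeneous. It suffices to show that $e(\alpha)$ acts locally nilpotently on $H(\ML)$. If it is odd, its square is zero. Otherwise its bihomogeneous components commute, and we may consider one component $\varphi\colon\ML\to A$ at a time.

Note first that a cocycle with values in the ideal $I=(y_1,\dots,y_q)$ is nilpotent, since its $(q+1)$-th cup power has values in $I^{q+1}=0$. There are three cases.
\begin{itemize}
\item If $\varphi$ decreases lower degree, it acts locally nilpotently, because $\ML$ has no negative lower degrees.
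\item If $\varphi$ increases lower degree, it has values in $I$.
\item If $\varphi$ preserves lower degree, then $s=\varphi(1)\in P$ lies in the ideal of minors, so it is nilpotent in $R$. The cocycle $\varphi-s$ has values in $I$.
\end{itemize}
In each case $\varphi$ acts locally nilpotently.
\end{proof}

\section{Proof of Theorem \ref{thm:triv}}

\begin{proof}[Proof of Theorem \ref{thm:triv}]
Write $y=y_1$ and $t=t_1$. For parity reasons $f\in P$ and $dx_i=yh_i$ with $h_i\in P$, and minimality gives $h_i\in\m$. The equation $d^2x_i=0$ says $fh_i=0$.

If $f=0$, then $A$ is semi-pure and is a relative Sullivan algebra over $(\wedge y,0)$. An even generator of highest degree occurs in no differential, since $|h_i|<|x_i|$. So both operations vanish by Theorem~\ref{thm:W}.

Assume $f\neq0$. Then all $h_i$ vanish and $A$ is pure. Some $g_i=\partial_if$ is nonzero, and for degree reasons it is nonzero in $H^*(A)=P/(f)$. If $\alpha^*=\prod_{k\neq i}\bar x_k$, then $\alpha\star1=\pm g_i$ by Proposition~\ref{prop:coprod}. So $\Dlcop\neq0$.

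To study the product, we invert $t$. Put
\[
e_i=t^{-1}\theta_i,\qquad \epsilon=y-\sum_i\frac{|x_i|}{|f|}\,x_ie_i.
\]
Then $de_i=g_i$, and $d\epsilon=0$ by Euler's formula. Hence, as complexes of $P[t^{\pm1}]$-modules,
\[
\OO(A)[t^{-1}]\cong\Kos(g_1,\dots,g_p)\otimes\wedge(\epsilon)\otimes\K[t^{\pm1}].
\]
Under this isomorphism $\iota[t^{-1}]=b\otimes\id$, where
\[
b\colon H(\Kos(g)\otimes_P\Cech)\to H(\Kos(g))
\]
is induced by $\Cech\to P$. By Lemma~\ref{lem:bez} below, $b$ is concentrated in Koszul degree zero. There it is the map $\Jac(f)^\vee\to\Jac(f)$ given by $\Bez(f)$.

Suppose $\Bez(f)\neq0$. Choose a homogeneous $u\in P$ whose class in $\Jac(f)$ is a nonzero value of $b$. After clearing denominators, we find $\xi\in\HL$ with $\iota(\xi)=t^nu$ in $R$. Since $\Jac(f)^\vee$ is a faithful $\Jac(f)$-module, there is $\psi\in\Jac(f)^\vee$ with $u\psi\neq0$. Choose $\eta\in\HL$ which maps to $t^k\psi$ in $\HL[t^{-1}]$. Then $\xi\bullet\eta=\pm t^nu\,\eta$ maps to $\pm t^{n+k}u\psi\neq0$. So $\Dlp\neq0$.

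Suppose $\Bez(f)=0$. Then $p\geq2$, because for $f=x^n$ the Bezoutian is a nonzero multiple of $\sum_{i+j=n-2}x^i\otimes x^j$. Since $\iota[t^{-1}]=0$, every element of the image of $\iota$ is $t$-torsion. It is also $\m$-torsion by Lemma~\ref{lem:image}. We show that such an element is zero.

Let $Z$ and $H$ be the cycles and the homology of $\Kos(g)\otimes_PP/(f)$. The quasi-isomorphism $A\to P/(f)$ and Lemma~\ref{lem:kos} give
\[
R\cong Z\oplus\bigoplus_{k\geq1}t^kH.
\]
Multiplication by $t$ maps $Z$ onto $tH$ and is injective on the second summand. So the $t$-torsion of $R$ lies in $Z$. But $Z$ is a submodule of a free $P/(f)$-module, and $P/(f)$ has depth $p-1\geq1$. Thus $Z$ has no $\m$-torsion. Hence $\iota=0$, and $\Dlp=0$ by Proposition~\ref{prop:prod}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:free}]
The minimal model of $M$ is $P\otimes\wedge y$, where $|x_i|=2$ and $dy=f$ is the product of the weights. By hypothesis $f$ is squarefree.

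The module of derivations preserving $(f)$ is the direct sum of the free module on the Euler derivation and the module of syzygies of $g_1,\dots,g_p$. So $f$ is a free divisor if and only if $\Jac(f)$ has projective dimension at most $2$. By the Auslander--Buchsbaum formula, this means that $\Jac(f)$ has depth at least $p-2$.

If $f$ is free and $p\geq3$, then $\Jac(f)$ has no $\m$-torsion, so $b=0$. If $p=3$ and $f$ is not free, then $\Jac(f)$ has nonzero $\m$-torsion. It has dimension at most one, since $f$ is squarefree. So $b\neq0$ by Lemma~\ref{lem:bez}. Now apply Theorem~\ref{thm:triv}.
\end{proof}

\begin{rmk}
If $f$ has an isolated critical point, then $b$ is an isomorphism. The proof above then gives an isomorphism of algebras, up to the usual signs,
\[
\HL[t^{-1}]\cong\Jac(f)\otimes\wedge(\epsilon)\otimes\K[t^{\pm1}].
\]
Thus the Milnor algebra of any weighted homogeneous isolated hypersurface singularity appears in the localized loop homology of a Gorenstein space.
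\end{rmk}

\appendix
\section{Appendix: Bezoutians and local cohomology}

The following lemma is a form of the duality studied in \cite{Cox,Ser,vSW}. We include a proof.

\begin{lem}\label{lem:bez}
Let $g_1,\dots,g_p\in\m$ be homogeneous, put $S=P/(g_1,\dots,g_p)$, and choose $g_{ik}$ with $g_i''-g_i'=\sum_kg_{ik}(x_k''-x_k')$. The natural map
\[
b\colon H(\Kos(g)\otimes_P\Cech)\to H(\Kos(g))
\]
vanishes outside homological degree zero. In degree zero its source is $S^\vee$, and up to a nonzero scalar
\[
b(\psi)=(\id\otimes\psi)(\det(g_{ik})).
\]
The image of $b$ is contained in $H^0_\m(S)$, with equality if $\dim S\leq1$.
\end{lem}

\begin{proof}
The complex $\Cech$ is quasi-isomorphic to $E=P^\vee$ placed in homological degree $-p$. So the source of $b$ lives in degrees $\leq0$, and the target lives in degrees $\geq0$. In degree zero the source is $H_p(\Kos(g)\otimes_PE)=\Hom_P(S,E)=S^\vee$.

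Let $D=P\otimes E\otimes\wedge(\bar x_1,\dots,\bar x_p)$ with $d\bar x_k=x_k''-x_k'$, where $x'$ acts on $P$ and $x''$ acts on $E$. It is a free resolution of $E$ of length $p$. Define a chain map $\lambda\colon D\to P[p]$ by
\[
\lambda(u\otimes\psi\otimes\bar x_1\cdots\bar x_p)=\psi(1)\,u,
\]
and by zero in the other degrees.

Let $e_1,\dots,e_p$ be the generators of $\Kos(g)$. For $\psi\in S^\vee$, consider
\[
z=\prod_{i=1}^p\Bigl(e_i+\sum_kg_{ik}\bar x_k\Bigr)\cdot\psi\ \in\ \Kos(g)\otimes_PD.
\]
The differential of the $i$-th factor is $g_i'+(g_i''-g_i')=g_i''$, which annihilates $\psi$. So $z$ is a cycle. It lifts $e_1\cdots e_p\otimes\psi$, and
\[
(\id\otimes\lambda)(z)=\pm(\id\otimes\psi)(\det(g_{ik})).
\]
Taking $g_i=x_i$ shows that $\lambda$ is nonzero in the derived category.

The graded module $\Ext^p_P(E,P)\cong\Hom_P(E,E)\cong P$ is generated by the class of $\Cech\to P$, and $\lambda$ has the same degree as this generator. So the two are proportional, which proves the formula for $b$.

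Finally, $b$ is an edge map of the spectral sequence
\[
H^j_\m(H_i(\Kos(g)))\Longrightarrow H_{i-j}(\Kos(g)\otimes_P\Cech),
\]
so its image lies in $H^0_\m(S)$. If $\dim S\leq1$, only $j=0,1$ occur, because Koszul homology is an $S$-module. The spectral sequence then degenerates, and the image is all of $H^0_\m(S)$.
\end{proof}

\end{document}
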